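\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=3.25cm,right=3.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\disc}{disc}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lring}{\L_{\mathrm{ring}}}
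\newcommand{\Lval}{\L_{\mathrm{val}}}

\title{Definable henselian valuations via traces and norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ketelsen, Ramello and Szewczyk that determines which perfect henselian fields carry a definable non-trivial henselian valuation. An observation about elements of trace one replaces the theory of independent defect, and one transfer argument handles all elementary extensions of the residue field. The latter also answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

A henselian valuation is extra structure on a field, but the field operations often remember it. The classical instance is Julia Robinson's definition of $\mathbb Z_p$ inside $\mathbb Q_p$ in the language of rings \cite{Rob65}; later developments are surveyed in \cite{FJ17}.

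Which henselian fields $K$ define \emph{some} non-trivial henselian valuation? Separably closed fields do not. For the others, Jahnke and Koenigsmann \cite[Corollary 6.1]{JK17} gave an answer in terms of the canonical henselian valuation $v_K$, provided that $\chara Kv_K=0$. Their criterion consists of the first four conditions below. Ketelsen, Ramello and Szewczyk discovered that in positive residue characteristic defect is a further source of definability, and they proved the following.

\begin{maintheorem}[\cite{KRS}]
Let $K$ be a perfect henselian field which is not separably closed. In case $(K,v_K)$ has mixed characteristic $(0,p)$, suppose also that $\O_{v_K}/p$ is semi-perfect. Then some non-trivial henselian valuation on $K$ is definable if and only if one or more of the following hold:
\begin{enumerate}
\item $Kv_K$ is separably closed,
\item $Kv_K$ is not t-henselian,
\item $v_LL$ is not divisible for some $L\succeq Kv_K$,
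\item $v_KK$ is not divisible,
\item $(K,v_K)$ is not defectless,
\item $(L,v_L)$ is not defectless for some $L\succeq Kv_K$.
\end{enumerate}
\end{maintheorem}

\subsection{Our proof}
We prove this theorem in all characteristics at once. Call a valuation \emph{divisible-tame} if it is tame with divisible value group. We show that each side of the equivalence fails exactly when
\begin{quote}
$v_K$ is divisible-tame, and some field elementarily equivalent to $Kv_K$ carries a non-trivial divisible-tame valuation.
\end{quote}

The simplification comes from two steps. The first concerns defect. If $vK$ is divisible and $F|K$ is any finite separable defect extension, then the definable set
\[
\{\Nm(y)^{-1}\mid y\in F,\ \Tr(y)=1\}
\]
lies in $\O_v$ and has no element of least value. This alone makes the ideal it generates definable, and the stabilizer of that ideal is the valuation ring we want. The second step concerns conditions 3 and 6. Instead of defining a valuation in an elementary extension and then removing parameters, we use that divisible-tameness amounts to a bound on the coefficients and discriminants of generating polynomials. The existence of such a bound can be expressed in the language of rings.

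Besides textbook valuation theory and model theory, we need only Kuhlmann's Ax--Kochen/Ershov principle for tame fields. It enters in one place, the proof of non-definability.

\subsection{Earlier work}
The proof in \cite{KRS} reduces to Galois extensions of degree $p$ and applies the theory of independent defect and deeply ramified fields \cite{KR23}. It treats condition 3, condition 6 in mixed characteristic, and condition 6 in positive characteristic by three separate arguments. It also quotes the main theorems of \cite{JK17}, parameter elimination from \cite{AJ18}, the existence of definable refinements, and stable embeddedness of value groups from \cite{JS20}. None of these results is used in our proof.

We do borrow several ideas. Applying Beth's theorem to a set that comes from a defect extension is an idea of \cite{KRS}, where the use of Beth's theorem is credited to Anscombe. Kuhlmann \cite{Kuh25} studies the stabilizers of ideals attached to defect extensions, in expansions of the language of valued fields. Fields of divisible-tame type were introduced by Anscombe and Jahnke \cite{AJ18} to build fields with no definable non-trivial henselian valuation. A criterion of the same shape as ours was obtained for perfectoid fields by Alecci, Hadeg, Jahnke, Ketelsen and Negrini \cite{AHJKN}, who rely on \cite{KRS} for the defect case. Propositions \ref{prop:obstruction}, \ref{prop:nondivisible} and \ref{prop:residue} are known; we give their sources and short proofs. To our knowledge, the arguments for Propositions \ref{prop:defect} and \ref{prop:transfer} are new.

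The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} collects the standard facts we use.
\item Section \ref{sec:div} deals with the value group.
\item Section \ref{sec:defect} obtains a definable valuation from a defect extension.
\item Section \ref{sec:residue} deals with the residue field and its elementary extensions.
\item Section \ref{sec:proof} deduces the Main theorem.
\item Section \ref{sec:examples} contains an example, some by-products and a question.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The valuation ring, maximal ideal, value group and residue field of $(K,v)$ are $\O_v$, $\m_v$, $vK$ and $Kv$. A henselian valuation and its unique extension to a finite field extension share the same name. A \emph{field} is \emph{henselian} if it has a non-trivial henselian valuation, and \emph{t-henselian} if it is elementarily equivalent to a henselian field. A ring of characteristic $p$ is \emph{semi-perfect} if each of its elements is a $p$-th power. Fields are $\Lring$-structures, valued fields are structures in $\Lval=\Lring\cup\{\O\}$, and \emph{definable} means $\Lring$-definable with parameters. For subsets $A,B$ of a field, $AB$ is the set of products $ab$ with $a\in A$ and $b\in B$.

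\subsection{Coarsenings and the canonical henselian valuation}
Everything recalled here is in \cite[Sections 2.3, 4.1 and 4.4]{EP05}. Coarsenings of $v$ correspond to subrings of $K$ containing $\O_v$, and also to convex subgroups of $vK$. Refinements of $v$ are the compositions $\nu\circ v$, with $\nu$ a valuation on $Kv$. Such a composition is henselian if and only if $v$ and $\nu$ are.

Henselianity passes to relatively algebraically closed subfields. In particular:

\begin{fact}\label{fact:trivial}
If $k$ is not henselian and $L\succeq k$, then every henselian valuation on $L$ is trivial on $k$.
\end{fact}

Let $H_2(K)$ be the set of henselian valuations on $K$ with separably closed residue field, and $H_1(K)$ the set of all other henselian valuations. Any two members of $H_1(K)$ are comparable. The \emph{canonical henselian valuation} $v_K$ is the coarsest member of $H_2(K)$ if this set is non-empty, and the finest member of $H_1(K)$ otherwise. It is non-trivial when $K$ is henselian and not separably closed. The definition gives:

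\begin{fact}\label{fact:finest}
If $Kv_K$ is not separably closed, then every henselian valuation on $K$ coarsens $v_K$. Consequently $Kv_K$ is not henselian.
\end{fact}

\subsection{Defect and divisible-tame fields}
For a finite extension $F$ of a henselian valued field $(K,v)$ we have the fundamental inequality $[F:K]\geq(vF:vK)[Fv:Kv]$, and $v$ is \emph{defectless} if equality always holds. If $vK$ is divisible, then $vF=vK$. We also recall that every finite extension of $Kv$ has the form $Fv$.

\begin{definition}
A valuation $v$ on $K$ is \emph{divisible-tame} if it is henselian and defectless, $vK$ is divisible, and $Kv$ is perfect. A field is \emph{of divisible-tame type} if it is elementarily equivalent to a field with a non-trivial divisible-tame valuation.
\end{definition}

These valuations are the henselian ones for which all finite extensions are unramified. We spell out this standard description.

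\begin{lemma}\label{lem:unramified}
For a henselian valuation $v$ on $K$, the following are equivalent:
\begin{enumerate}
\item[(i)] $v$ is divisible-tame;
\item[(ii)] $Kv$ is perfect, and $[F:K]=[Fv:Kv]$ for all finite $F|K$;
\item[(iii)] every finite extension of $K$ is $K$-isomorphic to $K[T]/(g)$ for some monic $g\in\O_v[T]$ with $\disc(g)\in\O_v^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (i) implies (ii). Under (ii), the fundamental inequality is an equality and $vF=vK$ for all finite $F|K$. Adjoining $n$-th roots shows that $vK$ is divisible, so (i) holds.

Given (ii), lift a primitive element of $Fv|Kv$ to $F$. Its minimal polynomial $g$ lies in $\O_v[T]$. Comparing degrees shows that $\deg g=[F:K]$ and that the reduction of $g$ is irreducible, hence separable. This gives (iii). Conversely, for $g$ as in (iii), the reduction is separable, hence irreducible by Hensel's Lemma. So $Fv|Kv$ is always separable of degree $[F:K]$, which gives (ii).
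\end{proof}

By (iii), divisible-tameness is $\Lval$-axiomatizable, and a field with a divisible-tame valuation is perfect.

\begin{lemma}\label{lem:composition}
A composition $w=\nu\circ v$ on $K$ is divisible-tame if and only if $v$ and $\nu$ are.
\end{lemma}
\begin{proof}
We may assume that all three valuations are henselian. For finite $F|K$ we have $[F:K]\geq[Fv:Kv]\geq[Fw:Kw]$. So if $v$ and $\nu$ satisfy (ii), then $w$ does. If $w$ satisfies (ii), both inequalities are equalities. Then $\nu$ satisfies (ii), hence $Kv$ is perfect, and hence $v$ satisfies (ii).
\end{proof}

\subsection{Tools from model theory}
Kuhlmann \cite[Theorem 1.4]{Kuh16} proved that an extension of tame fields is elementary whenever the extensions of value groups and of residue fields are. Non-trivial divisible ordered abelian groups have a model complete theory, so we get:

\begin{fact}[Kuhlmann]\label{fact:ake}
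Let $(K,v)\subseteq(M,w)$, where $v$ and $w$ are non-trivial and divisible-tame. If $Kv\preceq Mw$, then $(K,v)\preceq(M,w)$.
\end{fact}

\begin{fact}[Beth, {\cite[Theorem 5.5.4]{Hod97}}]\label{fact:beth}
Let $\L\subseteq\L^+$ be languages, $\Sigma$ an $\L^+$-theory and $\varphi(x)$ an $\L^+$-formula. Suppose that $\varphi$ defines the same set in any two models of $\Sigma$ with the same $\L$-reduct. Then $\varphi$ is equivalent modulo $\Sigma$ to an $\L$-formula.
\end{fact}

We use the Keisler--Shelah theorem \cite[Theorem 8.5.10]{Hod97} in the following form, obtained by choosing $\U$ with $k^\U\cong L^\U$.

\begin{fact}\label{fact:ks}
If $(L,\nu)$ is a valued field and $k\equiv L$, then some ultrapower $k^\U$ has a valuation $\nu'$ with $(k^\U,\nu')\equiv(L,\nu)$.
\end{fact}

\subsection{From modules to valuations}
To define a coarsening, it suffices to define a fractional ideal.

\begin{lemma}\label{lem:module}
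If some $\O_v$-submodule $I$ of $K$ with $0\neq I\neq K$ is definable, then $v$ has a definable non-trivial coarsening.
\end{lemma}
\begin{proof}
The ring $\{r\in K\mid rI\subseteq I\}$ is definable and contains $\O_v$. It omits $b/a$ whenever $a\in I\setminus\{0\}$ and $b\notin I$.
\end{proof}

\section{Divisibility}\label{sec:div}

\subsection{Divisible value groups}
For positive residue characteristic, the next statement is deduced in \cite[Section 3]{KRS} from stable embeddedness of the value group. We derive it directly from Fact \ref{fact:ake}.

\begin{proposition}\label{prop:obstruction}
Let $v$ be a divisible-tame valuation on $K$. Then no non-trivial proper coarsening $u$ of $v$ is definable.
\end{proposition}
\begin{proof}
Let $H\subseteq vK$ be the convex subgroup corresponding to $u$. As $H\neq0$, it has no largest element. By compactness, there are $(M,w)\succeq(K,v)$ and $\gamma\in wM$ such that $H<\gamma<\alpha$ for all $\alpha\in vK$ with $\alpha>H$. Let $H_1$ and $H_2$ be the convex hulls in $wM$ of $H$ and of $\mathbb Z\gamma$. They are distinct, since $\gamma\notin H_1$. Both meet $vK$ in $H$: for $H_2$, note that $\alpha>H$ implies $\alpha/n>H$, and so $\alpha>n\gamma$, for all $n\geq1$. The corresponding coarsenings $u_1\neq u_2$ of $w$ therefore both extend $u$.

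Fix $i\in\{1,2\}$. The valuations induced by $v$ and $w$ on $Ku\subseteq Mu_i$ are non-trivial, and they are divisible-tame by Lemma \ref{lem:composition}. Their residue fields are $Kv\preceq Mw$, so Fact \ref{fact:ake} gives $Ku\preceq Mu_i$. Since $u$ and $u_i$ are also non-trivial and divisible-tame, a second application gives $(K,u)\preceq(M,u_i)$. A formula defining $\O_u$ in $K$ would thus define both $\O_{u_1}$ and $\O_{u_2}$ in $M$, which is impossible.
\end{proof}

\subsection{Non-divisible value groups}
The following is due to Jahnke and Koenigsmann \cite{JK17}. The formula in the proof goes back to Ax \cite{Ax65} and Hong \cite{Hon14}.

\begin{proposition}\label{prop:nondivisible}
If $v$ is henselian and $vK$ is not divisible, then $v$ has a definable non-trivial coarsening.
\end{proposition}
\begin{proof}
Choose $q\geq2$ and $a\in K^\times$ with $v(a)\notin q\cdot vK$. The $\O_v$-module $I=\{x\in K\mid v(ax^q)>0\}$ contains exactly one of $1$ and $a^{-1}$. By Lemma \ref{lem:module} it suffices to check that
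\[
x\in I\iff\exists y\ (y^q-y^{q-1}=ax^q).
\]
If $x\in I$, Hensel's Lemma lifts the simple root $1$ of $T^q-T^{q-1}$ to a solution $y$. If $x\notin I$, then $v(ax^q)$ is negative and not divisible by $q$. A solution would have $v(y)<0$, and hence $v(ax^q)=qv(y)$, a contradiction.
\end{proof}

\section{Defect}\label{sec:defect}

\subsection{Elements of trace one}
For a finite separable extension $F|K$, put
\[
X(F|K)=\{\Nm_{F|K}(y)^{-1}\mid y\in F,\ \Tr_{F|K}(y)=1\}\subseteq K^\times.
\]
This set is non-empty because the trace is surjective. It is definable in $K$, because trace and norm are polynomials in the coordinates of $y$ with respect to a basis.

\begin{lemma}\label{lem:trace}
Let $(K,v)$ be henselian with $vK$ divisible, and let $F|K$ be separable of finite degree $n>[Fv:Kv]$. Then $X=X(F|K)$ satisfies $X\subseteq\O_v$ and $X\subseteq X\m_v$.
\end{lemma}
\begin{proof}
Let $\Tr(y)=1$. All conjugates of $y$ have the same value, so $v(y)\leq v(\Tr(y))=0$ and $v(\Nm(y))=nv(y)$. This proves $X\subseteq\O_v$. For the second inclusion, it suffices to find $y'$ of trace one with $v(y')>v(y)$.

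Lift a basis of $Fv|Kv$ to $e_1,\dots,e_m\in F$. As $m<n$, the $m$ linear equations $\Tr(\beta e_i)=0$ have a common solution $\beta\in F^\times$. As $vF=vK$, we may scale $\beta$ by an element of $K^\times$ so that $v(\beta)=v(y)$. Some $\O_v$-linear combination $e$ of the $e_i$ then has the same residue as $y/\beta$. Take $y'=y-\beta e$.
\end{proof}

\subsection{Defining the ideal}
The inclusion $X\subseteq X\m_v$ says that $X$ has no element of least value. The ideal generated by such a set does not change when $v$ is refined, and this is what Beth's theorem needs.

\begin{proposition}\label{prop:defect}
Let $K$ be perfect, and let $v$ be a henselian valuation on $K$ which has divisible value group and is not defectless. If $Kv$ is separably closed of characteristic $p>0$, suppose that $\O_v/p$ is semi-perfect. Then $v$ has a definable non-trivial coarsening.
\end{proposition}
\begin{proof}
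Choose $F=K[T]/(g)$ with $[F:K]>[Fv:Kv]$, and put $X=X(F|K)$. By Lemma \ref{lem:trace}, the set $X\O_v$ is contained in $\m_v$. It is a union of a chain of non-zero principal ideals, hence a non-zero ideal. By Lemma \ref{lem:module}, it is enough to show that $X\O_v$ is definable.

We apply Fact \ref{fact:beth} to the elementary diagram of $(K,v)$. So let $v_1,v_2$ be valuations on one field $M$, with $(M,v_i)\succeq(K,v)$ for $i=1,2$. Then $E=M[T]/(g)$ is a separable field extension of $M$, and the formula defining $X$ in $K$ defines $Y=X(E|M)$ in $M$. We must show that $Y\O_{v_1}=Y\O_{v_2}$. It suffices to find a common coarsening $w$ of $v_1$ and $v_2$ with $Y\subseteq Y\m_w$, since then
\[
Y\O_w\subseteq Y\m_w\subseteq Y\O_{v_i}\subseteq Y\O_w\qquad(i=1,2).
\]

If $Kv$ is not separably closed, then $v_1,v_2\in H_1(M)$ are comparable. Let $w$ be the coarser one. The inclusion $X\subseteq X\m_v$ transfers to the elementary extension $(M,w)$.

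If $Kv$ is separably closed, then $v_1,v_2\in H_2(M)$, and we take $w=v_M$. Its value group is a quotient of $v_1M$, hence divisible. Its residue field is separably closed, and it is also perfect. Indeed, if $\chara Mw=p>0$, then $\chara Kv=p$, and $Mw$ is the fraction field of a quotient of the semi-perfect ring $\O_{v_1}/p$. Thus $[Ew:Mw]=1<[E:M]$, and Lemma \ref{lem:trace} gives $Y\subseteq Y\m_w$.
\end{proof}

\section{The residue field}\label{sec:residue}

\subsection{Residue fields of undefinable valuations}
The next proposition appears, with this proof, in \cite[Section 3]{AHJKN}. It adapts an argument of Fehm and Jahnke \cite{FJ15}.

\begin{proposition}\label{prop:residue}
Let $v$ be divisible-tame, with $Kv$ not separably closed. If $v$ is not definable, then $Kv$ is of divisible-tame type.
\end{proposition}
\begin{proof}
By Fact \ref{fact:beth}, some field $M$ has two distinct valuations $v_1,v_2$ with $(M,v_i)\equiv(K,v)$. They lie in $H_1(M)$, so we may assume that $v_1=\nu\circ v_2$ for a non-trivial valuation $\nu$ on $Mv_2\equiv Kv$. By Lemma \ref{lem:composition}, $\nu$ is divisible-tame.
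\end{proof}

\subsection{Elementary extensions}
We need a definable approximation to a valuation ring. Ours is a variant of those in \cite{AK14} and \cite[Lemma 2.1]{Feh15}. For a polynomial $f$ with no root in a field $L$, put
\[
B_f(L)=\{x/f(x)\mid x\in L\}.
\]

\begin{lemma}\label{lem:sandwich}
Let $(L,\nu)$ be henselian, and let $f\in\O_\nu[T]$ be monic of degree at least $2$, with no root in $L\nu$. Then $\m_\nu\subseteq B_f(L)\subseteq\O_\nu$.
\end{lemma}
\begin{proof}
If $x\in\O_\nu$, then $f(x)$ is a unit. If $x\notin\O_\nu$, then $\nu(f(x))=(\deg f)\nu(x)<\nu(x)$. In both cases $f(x)\neq0$ and $x/f(x)\in\O_\nu$. For $z\in\m_\nu$, the polynomial $T-zf(T)$ reduces to $T$. It therefore has a root $x\in L$, and $z=x/f(x)$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $k$ be a field of divisible-tame type which is neither henselian nor separably closed. Then every henselian valuation on every $L\equiv k$ is divisible-tame.
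\end{proposition}
\begin{proof}
By Fact \ref{fact:ks}, it suffices to treat $L\succeq k$. Fix a monic irreducible separable $f\in k[T]$ of degree at least $2$. Let $\nu$ be any henselian valuation on any $L\succeq k$. It is trivial on $k$ by Fact \ref{fact:trivial}, so $f$ has separable reduction. Since $f$ has no root in $L$, it has none in $L\nu$. Lemma \ref{lem:sandwich} thus gives
\begin{equation}\label{eq:sandwich}
k\subseteq\O_\nu\qquad\text{and}\qquad\m_\nu\subseteq B_f(L)\subseteq\O_\nu.
\end{equation}

For $n\geq1$, let $\sigma_n(t)$ be an $\Lring(k)$-formula expressing:
\begin{quote}
every field extension of degree $n$ is obtained by adjoining a root of a monic irreducible $g$ of degree $n$, such that the coefficients of $g$ and $\disc(g)^{-1}$ lie in $tB_f$.
\end{quote}
This is first-order: $k$ is perfect, so we may quantify over extensions of degree $n$ by quantifying over irreducible polynomials.

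By Fact \ref{fact:ks}, some $L'\succeq k$ has a non-trivial divisible-tame valuation $\nu'$. For $t\in L'\setminus\O_{\nu'}$ we have $\O_{\nu'}\subseteq t\m_{\nu'}\subseteq tB_f(L')$ by \eqref{eq:sandwich}. Hence $L'\models\sigma_n(t)$, by Lemma \ref{lem:unramified}(iii). As $k\preceq L'$, there is $t_n\in k$ with $k\models\sigma_n(t_n)$.

Now let $\nu$ be a henselian valuation on $L\succeq k$. For every $n$ we have $L\models\sigma_n(t_n)$, and $t_nB_f(L)\subseteq\O_\nu$ by \eqref{eq:sandwich}. So $\nu$ satisfies Lemma \ref{lem:unramified}(iii).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The Main theorem is the equivalence of (a) and (c) in the following statement.

\begin{theorem}\label{thm:main}
For $K$ satisfying the hypotheses of the Main theorem, the following are equivalent:
\begin{enumerate}
\item[(a)] no non-trivial henselian valuation on $K$ is definable;
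\item[(b)] $v_K$ is divisible-tame and $Kv_K$ is of divisible-tame type;
\item[(c)] none of the conditions 1--6 holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $v=v_K$ and $k=Kv$. The valuation $v$ is non-trivial. If $\chara k=p>0$, then $\O_v/p$ is semi-perfect, by assumption if $\chara K=0$ and because $K$ is perfect otherwise. So $k$ is always perfect. Note also that if $v$ is divisible-tame, then $k$ is not separably closed, for otherwise $K$ would be algebraically closed by Lemma \ref{lem:unramified}(ii). In that case Fact \ref{fact:finest} applies.

\smallskip
(a)$\Rightarrow$(b). No non-trivial coarsening of $v$ is definable. Hence $vK$ is divisible by Proposition \ref{prop:nondivisible}, and then $v$ is defectless by Proposition \ref{prop:defect}. So $v$ is divisible-tame, and $k$ is of divisible-tame type by Proposition \ref{prop:residue}.

\smallskip
(b)$\Rightarrow$(a). By Fact \ref{fact:ks}, some ultrapower $k^\U$ has a non-trivial divisible-tame valuation $\nu$. As $k^\U$ is the residue field of $(K^\U,v^\U)$, we can form $w=\nu\circ v^\U$, which is divisible-tame by Lemma \ref{lem:composition}. Suppose that $u$ is a definable non-trivial henselian valuation on $K$. It coarsens $v$ by Fact \ref{fact:finest}. Then $u^\U$ is a definable non-trivial proper coarsening of $w$, contrary to Proposition \ref{prop:obstruction}.

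\smallskip
(b)$\Rightarrow$(c). Conditions 2, 4 and 5 fail by definition, and we saw above that condition 1 fails. Since $k$ is not henselian by Fact \ref{fact:finest}, Proposition \ref{prop:transfer} rules out conditions 3 and 6.

\smallskip
(c)$\Rightarrow$(b). As conditions 4 and 5 fail, $v$ is divisible-tame. As condition 2 fails, Fact \ref{fact:ks} provides a henselian $L\succeq k$. This field is not separably closed, so $v_L$ is non-trivial. By Facts \ref{fact:finest} and \ref{fact:trivial}, $v_L$ is trivial on $k$. Thus $Lv_L$ has the same characteristic as the perfect field $L$, and is therefore perfect. As conditions 3 and 6 fail, $v_L$ is divisible-tame. So $k$ is of divisible-tame type.
\end{proof}

\section{Examples and questions}\label{sec:examples}

\begin{example}
Let $K=\bigcup_n\mathbb F_p(\!(t^{1/n})\!)$ with the $t$-adic valuation $v$, and let $F=K(\theta)$ be the defect extension given by $\theta^p-\theta=t^{-1}$. The element $\theta_m=\theta-\sum_{i=1}^m t^{-1/p^i}$ is a root of $T^p-T-t^{-1/p^m}$. So $-\theta_m^{p-1}$ has trace one, and $X(F|K)$ contains an element of value $(p-1)/p^m$. The ideal in Proposition \ref{prop:defect} is therefore $\m_v$, and the valuation obtained is $v$ itself.
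\end{example}

\begin{remark}
If $Kv$ is not algebraically closed, the ideal in Proposition \ref{prop:defect} has an explicit existential definition. Indeed, for $f$ as in Lemma \ref{lem:sandwich}, we have $X\O_v=X\m_v\subseteq XB_f(K)\subseteq X\O_v$.
\end{remark}

\begin{remark}
The question that closes \cite[Section 6]{KRS} concerns a field $k$ of divisible-tame type and characteristic $p$ which is neither henselian nor separably closed. It asks whether $(L,v_L)$ is defectless for every henselian $L\equiv k$. By Proposition \ref{prop:transfer}, the answer is yes.
\end{remark}

\begin{remark}
We used semi-perfectness only to know that $Kv_K$ is perfect, and in Proposition \ref{prop:defect} when $Kv_K$ is separably closed. By \cite[Theorem A]{JK17}, a field that is not separably closed but has $Kv_K$ separably closed always defines a non-trivial henselian valuation. If one quotes this result, the Main theorem and Theorem \ref{thm:main} follow with the semi-perfectness hypothesis weakened to ``$Kv_K$ is perfect''.
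\end{remark}

\begin{question}
Let $(K,v_K)$ have mixed characteristic and imperfect residue field. Must $K$ define a non-trivial henselian valuation?
\end{question}

\end{document}
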